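\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

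\title{Lim Cohen--Macaulay sequences and the tangent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}

We prove a lower bound for the local cohomology of an arbitrary finitely
generated module over a three-dimensional complex singularity in terms of the
signature of its projective tangent cone, which we assume to be smooth. For
cones this answers a question of Anghel and Chindea \cite[\S8.3]{AC}, with a
better constant than the one they ask for. We also show that, asymptotically
in the rank, modules over the completion of a cone come no closer to being
Cohen--Macaulay than graded modules do.

Throughout, $k$ is an algebraically closed field, a \emph{local ring} is a
complete Noetherian local $k$-algebra $(R,\fm)$ with residue field $k$, and
all modules are finitely generated. A \emph{small Cohen--Macaulay module} is a
nonzero $R$-module of depth $\dim R$; the problem of their existence goes back
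to Hochster \cite{Ho}. Bhatt, Hochster and Ma \cite{BHM} introduced a weaker
notion, that of a \emph{lim Cohen--Macaulay sequence}, in which the higher
Koszul homology is only required to be small compared with the rank. They
constructed such sequences in positive characteristic by means of the
Frobenius.

In characteristic zero there are obstructions. Let $S$ be a smooth connected
complex projective surface and $H$ an ample globally generated divisor on $S$.
We write
\begin{equation}\label{eq:dsigma}
d=H^2,\qquad \sigma=K_S^2-8\chi(\cO_S),
\end{equation}
so that $\sigma$ is the signature of $S$. The \emph{cone} over $(S,H)$ is the
graded ring $\bigoplus_{j\ge0}H^0(S,jH)$, and the \emph{completed cone} is the
corresponding product. Anghel and Chindea \cite[Theorem 1.1]{AC} prove the
inequality
\begin{equation}\label{eq:AC}
\ell\, H^2_\fm(M)\ \ge\ \frac{\sigma-d}{8}\,\rk M
\end{equation}
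for graded modules $M$ when $d<\sigma$; here $\ell$ denotes length. To treat
modules over the completed cone they impose an additional restriction on
slopes. The first two questions of \cite[\S8.3]{AC} ask whether $d<\sigma$
alone implies \eqref{eq:AC} for all modules over the completed cone, what the
optimal constant is in the graded case, and how it compares with the optimal
constant in the complete case.

Our answer to the first question does not require the ring to be a cone. Let
$R$ be a local ring of dimension $n+1$ with a system of parameters
$x=(x_0,\dots,x_n)$. Consider a decreasing multiplicative filtration by ideals
such that
\begin{equation}\label{eq:tangent}
F^0R=R,\qquad F^1R=\fm,\qquad F^{j+1}R=(x)F^jR\quad\text{for $j\gg0$}.
\end{equation}
The classes of the $x_i$ in $\gr^1R$ define a finite morphism
$\pi\colon X=\Proj\gr R\to\bP^n$. We set $H=\pi^*\cO(1)$ and call $(X,H)$ a
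\emph{projective tangent cone} of $R$. The $\fm$-adic filtration, with $(x)$ a
minimal reduction of $\fm$, gives the usual projectivized tangent cone. The
completed cone over a pair $(X,H)$ with $H$ ample and globally generated has
that pair as a projective tangent cone. If $R$ is not a domain, $\rk M$ stands
for the ratio of the multiplicities of $M$ and $R$ with respect to $x$.

\begin{thm}\label{thm:main}
Let $R$ be a three-dimensional local ring over $\C$ with a projective tangent
cone $(S,H)$ such that $S$ is smooth and connected. Then every $R$-module $M$
satisfies
\[
\ell\, H^2_\fm(M)\ \ge\ \frac{\sigma-d}{6}\,\rk M .
\]
\end{thm}

For a vector bundle $E$ we put $h^i_*(E)=\sum_{j\in\Z}h^i(E(jH))$. The
comparison asked for in the second question is as follows.

\begin{thm}\label{thm:inf}
Let $R$ be the completed cone over a smooth connected projective surface $S$
over $k$ with an ample divisor $H$. Then
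\[
\inf_M\frac{\ell\, H^2_\fm(M)}{\rk M}\ =\ \inf_E\frac{h^1_*(E)}{\rk E},
\]
where $M$ runs over the $R$-modules of positive rank and $E$ over the nonzero
vector bundles on $S$. If $k=\C$, the common value $\iota(S,H)$ is at least
$m(\sigma-m^2d)/6$ for every $m\ge1$ such that $mH$ is globally generated.
\end{thm}

Thus, for $H$ globally generated and $d<\sigma$, the constant in \eqref{eq:AC}
is never optimal, and for large $\sigma/d$ it can be replaced by one of order
$\sigma^{3/2}d^{-1/2}$. We show by an example that this order is the correct
one. We do not determine the exact value of $\iota(S,H)$, and that part of the
second question remains open.

In arbitrary dimension we obtain a geometric criterion and a numerical
obstruction.

\begin{thm}\label{thm:criterion}
Let $X$ be a smooth connected projective variety of dimension $n\ge2$ over $k$
and $H$ an ample divisor. The following are equivalent.
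\begin{enumerate}
\item[(i)] The completed cone over $(X,H)$ has a lim Cohen--Macaulay sequence.
\item[(ii)] The cone has a lim Cohen--Macaulay sequence of graded modules.
\item[(iii)] There are nonzero vector bundles $E_\nu$ on $X$ such that
$h^i_*(E_\nu)/\rk E_\nu\to0$ for $0<i<n$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:higher}
Let $R$ be a local ring over $\C$ of dimension $n+1\ge3$ with a projective
tangent cone $(X,H)$ such that $X$ is smooth and connected. If $R$ has a lim
Cohen--Macaulay sequence, then
\[
\bigl(c_1(X)^2-2c_2(X)\bigr)\cdot H^{n-2}\ \le\ (n+1)H^n .
\]
\end{thm}

For $n=2$ this reads $\sigma\le d$. In the case of equality we can also say
when a completed cone has a small Cohen--Macaulay module. Recall that a
nonzero vector bundle $E$ on $S$ is \emph{Ulrich} if $E(-H)$ and $E(-2H)$ have
no cohomology.

\begin{thm}\label{thm:border}
In the situation of Theorem~\ref{thm:main} assume that $d=\sigma$. If $R$ has
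a small Cohen--Macaulay module, then $(S,H)$ carries an Ulrich bundle. The
converse holds when $R$ is the completed cone.
\end{thm}

Let us describe the method. The obvious way to pass from a module $M$ to a
graded one is to form $\gr M$, but this may create a large amount of local
cohomology. We use instead the truncations of the Rees module,
\[
M_N=\bigoplus_{j\in\Z}F^jM/F^{j+N}M .
\]
They are graded modules over a polynomial ring, and their rank is proportional
to $N$. The local cohomology created in this way stays bounded as $N$ grows,
provided that we replace $M_N$ by its reflexive hull $M_N^{**}$. With the
notation set up in section~\ref{sec:trunc} we have:

\begin{thm}\label{thm:trunc}
For every module $M$ there is a constant $C$ such that, for all $N\ge1$,
\begin{enumerate}
\item[(i)] $\ell\, H_i(\xi;M_N)\le N\,\ell\, H_i(x;M)+C$ for all $i$;
\item[(ii)] $\ell\, H^2_\fm(M_N^{**})\le N\,\ell\, H^2_\fm(M)+C$ if $\dim R=3$.
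\end{enumerate}
\end{thm}

The proof uses a technique of Kashiwara and Vilonen \cite[\S6]{KV}: the
truncations of a module over a one-parameter deformation are compared with
their reflexive hulls through the torsion of $\Ext$ modules, which stabilizes.

In the situation of Theorem~\ref{thm:main} the module $M_N^{**}$ defines a
sheaf on a thickening of $S$ which is finite over $\bP^2$. Its
Harder--Narasimhan factors turn out to live on $S$ itself, where Bogomolov's
inequality applies to them. It remains to convert their discriminants into
cohomology, and this is done on the plane. The normalization of the
discriminant $\Delta$ is given in \eqref{eq:Delta}.

\begin{thm}\label{thm:plane}
Let $G$ be a vector bundle on $\bP^2$ and let
$0=G_0\subset G_1\subset\dots\subset G_s=G$ be a filtration whose quotients
$Q_i$ are nonzero and torsion free, with $\mu(Q_1)\ge\dots\ge\mu(Q_s)$. Then
\[
h^1_*(G)\ \ge\ \frac43\sum_{i=1}^s\rk(Q_i)\,\Delta(Q_i).
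\]
\end{thm}

Equality holds for the cotangent bundle with its trivial filtration. Finally,
to go back and forth between Koszul homology and local cohomology we use the
following statement. We write $\kappa(M)$ for the total length of the higher
Koszul homology of $M$ and $\lambda(M)$ for the total length of its local
cohomology in degrees less than $\dim R$.

\begin{thm}\label{thm:compare}
Let $R$ be a local ring with $\lambda(R)<\infty$ and fix a system of
parameters. There is a constant $C$ with the following properties. Every
module $L$ satisfies $\kappa(L)\le C\lambda(L)$, and for every module $M$
there is a module $L$ such that
\[
\lambda(L)\le C\kappa(M),\qquad |\rk L-\rk M|\le C\kappa(M).
\]
The same holds for graded modules over a cone.
\end{thm}

The use of the condition $d<\sigma$ against lim Cohen--Macaulay sequences is
due to Anghel and Chindea. That Bogomolov's inequality restricts Ulrich
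bundles in terms of the signature was observed by Beauville \cite{Be}. The
filtration that we use on the thickening of $S$ is related to Langton's
modifications \cite{La} and to the optimal extensions of Chen and Sun
\cite{CS}, although we do not need their results.

Sections~\ref{sec:lim} and~\ref{sec:trunc} contain the definitions and the
construction of the modules $M_N$. In section~\ref{sec:plane-reduction} we
carry Bogomolov's inequality over to the plane. In section~\ref{sec:proofs} we
deduce Theorems~\ref{thm:main}--\ref{thm:border} from
Theorems~\ref{thm:trunc}, \ref{thm:plane} and~\ref{thm:compare}. These three
are proved in sections~\ref{sec:estimate}, \ref{sec:plane}
and~\ref{sec:compare}, respectively. Section~\ref{sec:open} lists some
remaining problems.

\section{Lim Cohen--Macaulay sequences}\label{sec:lim}

We collect here the notation and the standard facts that we need. A general
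reference is \cite{BH}.

Let $R$ be a local ring of dimension $n+1$ with a system of parameters $x$. It
is finite over its subring $A=k[[x_0,\dots,x_n]]$. For an $R$-module $M$ we
have $\rk M=\rk_AM/\rk_AR$, and the Koszul homology is
$H_i(x;M)=\Tor_i^A(M,k)$. By local duality,
\begin{equation}\label{eq:duality}
\ell\, H^i_\fm(M)=\ell\,\Ext_A^{n+1-i}(M,A),
\end{equation}
where both sides may be infinite. As in the introduction,
\[
\kappa(M)=\sum_{i\ge1}\ell\, H_i(x;M),\qquad
\lambda(M)=\sum_{i\le n}\ell\, H^i_\fm(M).
\]
By \eqref{eq:duality}, $\lambda(M)$ is finite if and only if $M$ is locally
free on the punctured spectrum of $A$.

Following \cite{BHM}, a sequence of modules $M_\nu$ of dimension $n+1$ is
\emph{lim Cohen--Macaulay} if the ratio of $\kappa(M_\nu)$ to the minimal
number of generators of $M_\nu$ tends to zero. The condition does not depend
on $x$. The number of generators of $M$ agrees with $\ell\, H_0(x;M)$ up to a
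bounded factor, and $|\ell\, H_0(x;M)-\rk_AM|\le\kappa(M)$. Hence the
condition is equivalent to
\begin{equation}\label{eq:limCM}
\kappa(M_\nu)/\rk M_\nu\longrightarrow0 .
\end{equation}

We use the same notation for graded modules over a polynomial ring $P$ in
$n+1$ variables of positive degree, with $\fm$ the irrelevant ideal. Completion
does not change the rank, the Koszul homology or the local cohomology of a
graded module. We write $L^*=\Hom_P(L,P)$. If $L$ is a module over a
commutative $P$-algebra, then so is $L^{**}$.

\begin{lem}\label{lem:hull}
For a graded $P$-module $L$ the map $\Ext^1_P(L^{**},P)\to\Ext^1_P(L,P)$ is
injective. If $n=2$, then $L^{**}$ is locally free away from the origin, so
that $\lambda(L^{**})<\infty$.
\end{lem}

\begin{proof}
The kernel $T$ of $L\to L^{**}$ is a torsion module and the cokernel $T'$ has
codimension at least two. The first assertion follows from
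$\Hom_P(T,P)=0$ and $\Ext_P^1(T',P)=0$. The second holds because a reflexive
module over a regular ring is locally free in codimension two, and the locus
where a graded module is not free is a cone.
\end{proof}

Finally, let $X$ be a smooth connected projective variety of dimension $n\ge2$
with an ample divisor $H$, and let $R^\circ$ be the cone. If $mH$ is globally
generated, any $n+1$ sections of $mH$ without common zero generate a
polynomial ring $P$ over which $R^\circ$ is finite. The complement of the
vertex in the spectrum of $R^\circ$ is the $\mathbb G_m$-torsor over $X$
associated with $H$. A graded $R^\circ$-module $L$ with $\lambda(L)<\infty$ is
maximal Cohen--Macaulay, hence locally free, on this smooth variety. It
therefore defines a vector bundle $E$ on $X$, and
\begin{equation}\label{eq:cone}
\rk L=\rk E,\qquad \ell\, H^{i+1}_\fm(L)=h^i_*(E)\quad\text{for $0<i<n$}.
\end{equation}
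Conversely, every vector bundle $E$ arises from the module
$\Gamma_*(E)=\bigoplus_jH^0(X,E(jH))$, whose local cohomology vanishes in
degrees $0$ and $1$. In particular $\lambda(R^\circ)<\infty$.

\section{Construction of the truncations}\label{sec:trunc}

Let $R$, $x$ and $A$ be as above and fix $m\ge1$. We suppose given a decreasing
multiplicative filtration of $R$ by ideals such that $F^jR=R$ for $j\le0$ and
\begin{equation}\label{eq:filtration}
x_i\in F^mR,\qquad F^{j+m}R=(x)F^jR\quad\text{for $j\gg0$}.
\end{equation}
Two cases will be used. The first is a filtration as in \eqref{eq:tangent},
with $m=1$. The second is a completed cone, with the $x_i$ homogeneous of
degree $m$ and $F^jR$ the product of the components of degree at least $j$.

For an $R$-module $M$ we set $F^jM=F^jR\cdot M$. Let $t$ be a variable of
degree $-1$ and put
\[
\cR=\bigoplus_{j\in\Z}F^jR\;t^{-j},\qquad
\cM=\bigoplus_{j\in\Z}F^jM\;t^{-j},\qquad \xi_i=x_it^{-m}.
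\]
We write
\[
\cA=A[t,\xi_0,\dots,\xi_n]\subset A[t,t^{-1}],\qquad P=k[\xi_0,\dots,\xi_n].
\]
The ring $\cA$ is a graded Noetherian domain, and $\cR$ and $\cM$ are finite
over it by \eqref{eq:filtration}. The component of degree $j$ of $\cA$ is
$(x)^{\lceil j/m\rceil}t^{-j}$, where $(x)^a=A$ for $a\le0$. It follows that
\begin{equation}\label{eq:AN}
\cA/t^N\cA=P[t]/(t^N),\qquad \cA[t^{-1}]=A[t,t^{-1}].
\end{equation}
Multiplication by $t$ is injective on $\cM$, and $\cM[t^{-1}]=M[t,t^{-1}]$. The
\emph{truncations} of $M$ are the modules
\[
M_N=\cM/t^N\cM .
\]
By \eqref{eq:AN} they are finitely generated graded $P$-modules. Note that
$M_1=\gr M$, and that $R_N=\cR/t^N\cR$ is a finite graded $P$-algebra acting on
$M_N$.

\begin{lem}\label{lem:rank}
We have $\rk_PM_N=N\rk_AM$, and the kernel of $t$ on $M_N$ has rank $\rk_AM$
over $P$.
\end{lem}

\begin{proof}
The localization of $\cA$ at the prime ideal $(t)$ is a discrete valuation ring
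whose residue field is the fraction field of $P$. The localization of $\cM$ has
no $t$-torsion, so it is free, of rank $\rk_\cA\cM=\rk_AM$. Thus
$\rk_PM_1=\rk_AM$. The module $M_N$ is an iterated extension of $N$ shifted
copies of $M_1$, and the kernel of $t$ is $t^{N-1}M_N$, which is one such copy.
\end{proof}

Suppose that $R$ is the completion of a cone $R^\circ$. Sending an element $a$
of degree $j$ to $at^{-j}$ defines a homomorphism of graded rings
$R^\circ\to\cR$ which takes $x_i$ to $\xi_i$. Hence:
\begin{equation}\label{eq:graded}
\text{for a completed cone, $M_N$ and $M_N^{**}$ are graded $R^\circ$-modules.}
\end{equation}
Their rank over $R^\circ$ is $N\rk M$. For a general local ring we have no such
homomorphism from $\gr R$, and we work over $P$ instead.

\section{Reduction to the projective plane}\label{sec:plane-reduction}

In this section $k=\C$. Put
\[
p(y)=\tfrac12(y+1)(y+2)=\tfrac12\bigl(y+\tfrac32\bigr)^2-\tfrac18 .
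\]
A torsion free sheaf $G$ of rank $r>0$ on $\bP^2$ has slope $\mu(G)=c_1/r$ and
discriminant $\Delta(G)=(2rc_2-(r-1)c_1^2)/2r^2$. The Riemann--Roch formula
reads
\begin{equation}\label{eq:Delta}
\chi(G(j))=r\bigl(p(\mu(G)+j)-\Delta(G)\bigr).
\end{equation}
Semistability always means slope semistability. We define $\Delta(E)$ by the
same expression in the Chern classes for a sheaf $E$ on any smooth projective
surface. Bogomolov's inequality states that $\Delta(E)\ge0$ when $E$ is torsion
free and semistable with respect to an ample divisor; see \cite{Bo} and
\cite[Theorem 3.4.1]{HL}.

\begin{lem}\label{lem:push}
Let $\pi\colon S\to\bP^2$ be a finite morphism from a smooth connected
projective surface, let $H=\pi^*\cO(1)$, and let $E$ be a nonzero torsion free
$H$-semistable sheaf on $S$. Then
\[
\Delta(\pi_*E)\ \ge\ \frac{\sigma-d}{8d}.
\]
\end{lem}

\begin{proof}
Let $r=\rk E$ and write $c_1(E)/r-K_S/2=zH+D$ with $z\in\mathbb Q$ and
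$D\cdot H=0$. The Riemann--Roch formula on $S$ gives
\[
\frac{\chi(E(jH))}{r}=\frac d2(z+j)^2+\frac{D^2}2-\frac\sigma8-\Delta(E).
\]
The sheaf $\pi_*E$ has rank $rd$ and the same Hilbert polynomial. Comparing
with \eqref{eq:Delta} we find
\begin{equation}\label{eq:push}
\mu(\pi_*E)=z-\frac32,\qquad
d\,\Delta(\pi_*E)=\frac{\sigma-d}8+\Delta(E)-\frac{D^2}2 .
\end{equation}
Now $\Delta(E)\ge0$ by Bogomolov's inequality, and $D^2\le0$ by the Hodge index
theorem.
\end{proof}

The identities \eqref{eq:push} do not use semistability. The first one shows
that $\mu(\pi_*E)$ is an increasing affine function of the $H$-slope of $E$.

Now let $R$ be as in Theorem~\ref{thm:main} and let $M$ be an $R$-module with
$\rk_AM>0$. Lemma~\ref{lem:rank}, applied to $R$, shows that $\rk_AR=d$. We
denote by $G^{(N)}$ the sheaf on $\bP^2=\Proj P$ associated with $M_N^{**}$. By
Lemmas~\ref{lem:hull} and~\ref{lem:rank} it is a vector bundle, and
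\begin{equation}\label{eq:GN}
\rk G^{(N)}=Nd\rk M,\qquad h^1_*(G^{(N)})=\ell\, H^2_\fm(M_N^{**}).
\end{equation}

\begin{prop}\label{prop:filtration}
The bundle $G^{(N)}$ has a filtration with nonzero torsion free quotients
$Q_1,\dots,Q_s$ such that
\begin{enumerate}
\item[(i)] $\mu(Q_1)>\dots>\mu(Q_s)$;
\item[(ii)] $Q_i=\pi_*E_i$ for a torsion free $H$-semistable sheaf $E_i$ on
$S$;
\item[(iii)] $\rk Q_i\le\rk_AM$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cB$ be the coherent sheaf of algebras on $\bP^2$ associated with $R_N$.
Then $G=G^{(N)}$ is a $\cB$-module. We take its Harder--Narasimhan filtration
$(G_i)$ in the category of $\cB$-modules. Explicitly, the slopes of the nonzero
subsheaves of $G$ are bounded above and have bounded denominators. Among the
nonzero coherent $\cB$-submodules of largest slope we choose one of largest
rank and call it $G_1$. The quotient $G/G_1$ is torsion free, because the
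saturation of a $\cB$-submodule is a $\cB$-submodule and we may replace $G_1$
by its saturation. We then continue with $G/G_1$. The quotients $Q_i$ satisfy
(i), and no nonzero $\cB$-submodule of $Q_i$ has slope greater than
$\mu(Q_i)$.

Since $t$ has degree $-1$, it is a global section of $\cB(-1)$ and defines a
$\cB$-linear map $Q_i\to Q_i(-1)$. If this map were nonzero, its image would
have slope at least $\mu(Q_i)$ as a quotient of $Q_i$, and at most
$\mu(Q_i)-1$ as a submodule of $Q_i(-1)$. So it vanishes. Therefore $Q_i$ is a
module over the sheaf associated with $R_N/tR_N=\gr R$, which is $\pi_*\cO_S$.
In other words $Q_i=\pi_*E_i$ for a torsion free sheaf $E_i$ on $S$. The
subsheaves of $E_i$ correspond to the $\cB$-submodules of $Q_i$, so $E_i$ is
semistable by \eqref{eq:push}. This proves (ii).

We have just seen that $t$ maps $G_i$ into $G_{i-1}(-1)$. Hence $\rk Q_i$ is at
most the rank of the kernel of $t$ on $G$, which equals $\rk_AM$ by
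Lemma~\ref{lem:rank}.
\end{proof}

The sheaves $Q_i$ need not be semistable on $\bP^2$, so we have to compare this
filtration with the usual Harder--Narasimhan filtration $G^{\rm HN}_\bullet$ of
$G$. Let $G_\bullet$ be any filtration as in Theorem~\ref{thm:plane}. Write
$a_i=\rk G_i$ and $\mu_i=\mu(Q_i)$, and put
\[
\delta(G_\bullet)=\sum_i\rk(Q_i)\,\Delta(Q_i).
\]
The \emph{polygon} of $G_\bullet$ is the continuous function $g$ on $[0,\rk G]$
with $g(0)=0$ and $g'=\mu_i$ on $(a_{i-1},a_i)$. Let $f$ be the polygon of
$G^{\rm HN}_\bullet$. It is concave, and every subsheaf $G'\subset G$ satisfies
\begin{equation}\label{eq:Shatz}
c_1(G')\le f(\rk G');
\end{equation}
see \cite{Sh}. Hence the function $u=f-g$ is nonnegative. It vanishes at both
ends of the interval.

\begin{lem}\label{lem:polygon}
We have
\[
\delta(G^{\rm HN}_\bullet)-\delta(G_\bullet)
=\frac12\int (u')^2+\sum_{i<s}u(a_i)(\mu_i-\mu_{i+1})\ \ge\ 0 .
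\]
\end{lem}

\begin{proof}
By \eqref{eq:Delta} we have $\delta(G_\bullet)=\int p(g')-\chi(G)$, and
similarly for $f$. As $\int f'=\int g'$, the difference equals
\[
\frac12\int\bigl((f')^2-(g')^2\bigr)=\frac12\int(u')^2+\int g'u' .
\]
The last integral is $\sum_i\mu_i\bigl(u(a_i)-u(a_{i-1})\bigr)$, and summation
by parts gives the formula.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We take Theorems~\ref{thm:trunc}, \ref{thm:plane} and~\ref{thm:compare} for
granted in this section. Their proofs do not depend on it.

\subsection{The inequality in dimension three}

We prove Theorem~\ref{thm:main}. We may assume that $\rk M>0$ and that
$H^2_\fm(M)$ has finite length. Apply Theorem~\ref{thm:plane} to the filtration
of Proposition~\ref{prop:filtration}. By Lemma~\ref{lem:push} and
\eqref{eq:GN},
\[
\ell\, H^2_\fm(M_N^{**})\ \ge\ \frac43\cdot\frac{\sigma-d}{8d}\cdot Nd\rk M
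\ =\ N\,\frac{\sigma-d}6\,\rk M .
\]
By Theorem~\ref{thm:trunc}\,(ii) the left side is at most
$N\,\ell\, H^2_\fm(M)+C$. We divide by $N$ and let $N$ tend to infinity.

\subsection{The optimal constant}

We prove Theorem~\ref{thm:inf}. If $E$ is a vector bundle on $S$, then by
\eqref{eq:cone} the completion of $\Gamma_*(E)$ is an $R$-module with the same
ratio as $E$. Conversely, let $M$ be an $R$-module of positive rank with
$\ell\, H^2_\fm(M)<\infty$. By \eqref{eq:graded} and Lemma~\ref{lem:hull}, the
module $M_N^{**}$ defines a vector bundle $E_N$ of rank $N\rk M$ on $S$. By
\eqref{eq:cone} and Theorem~\ref{thm:trunc}\,(ii),
\[
\frac{h^1_*(E_N)}{\rk E_N}\ \le\ \frac{\ell\, H^2_\fm(M)}{\rk M}+\frac{C}{N\rk M}.
\]
So the two infima agree.

Now let $k=\C$ and suppose that $mH$ is globally generated. For a vector bundle
$E$ and $0\le a<m$, we apply Theorem~\ref{thm:main} to the module defined by
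$E(aH)$ over the completed cone of $(S,mH)$. This gives
\[
\sum_{j\in\Z}h^1\bigl(E((a+jm)H)\bigr)\ \ge\ \frac{\sigma-m^2d}6\,\rk E .
\]
Summing over $a$ completes the proof.

\medskip
Let us check the order of magnitude of this bound on the surfaces attached by
Hirzebruch \cite{Hi} to the complete quadrangle; surfaces of this kind also
appear in \cite{AC}. Let $Y$ be the del Pezzo surface of degree five, and let
$\rho\colon S_q\to Y$ be the maximal abelian cover of exponent $q\ge3$ branched
along its ten lines. It has degree $q^5$, and $S_q$ is smooth with
\[
c_1^2=5q^3(q-2)^2,\qquad c_2=q^3(2q^2-10q+15).
\]
Each of the five conic pencils of $Y$ has three singular fibers, made up of
lines, and so lifts to a morphism from $S_q$ to the Fermat curve of degree $q$.
Let $H$ be the sum of the five pullbacks of the hyperplane class. It is
globally generated. The five conic classes add up to $-2K_Y$, and so do the ten
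lines. Hence $qH\equiv-2\rho^*K_Y$, the divisor $H$ is ample, and
\[
K_{S_q}\equiv\frac{q-2}2H,\qquad d=20q^3,\qquad \sigma=\frac{q^3(q^2-10)}3 .
\]
Thus $d<\sigma$ for $q\ge9$. Taking $m=\lfloor q/10\rfloor$ we see that
$\iota(S_q,H)\ge cq^6$ for some $c>0$ and all large $q$.

In the other direction, Kodaira vanishing gives $h^1(jH)=0$ unless
$0\le j\le(q-2)/2$. In this range $\chi(jH)=O(q^5)$, and
\[
h^0(jH)\le h^0(qH)=\chi(qH),\qquad h^2(jH)\le h^0(K_{S_q}+H)=\chi(K_{S_q}+H)
\]
are $O(q^5)$ as well. So $h^1_*(\cO_{S_q})=O(q^6)$. We conclude that
$\iota(S_q,H)$ has exact order $q^6$. This is the order of
$\sigma^{3/2}d^{-1/2}$, whereas $\sigma-d$ has order $q^5$.

\subsection{The criterion for cones}

We prove Theorem~\ref{thm:criterion}, using a homogeneous system of parameters
and the form \eqref{eq:limCM} of the definition. For a module $M$ of positive
rank over the completed cone, \eqref{eq:graded} and
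Theorem~\ref{thm:trunc}\,(i) give graded modules $M_N$ with
\[
\limsup_{N\to\infty}\frac{\kappa(M_N)}{\rk M_N}\ \le\ \frac{\kappa(M)}{\rk M}.
\]
Hence (i) implies (ii). If (ii) holds, the graded version of
Theorem~\ref{thm:compare} provides graded modules $L_\nu$ of positive rank with
$\lambda(L_\nu)/\rk L_\nu\to0$, and (iii) follows from \eqref{eq:cone}. If
(iii) holds, then the modules $L_\nu=\Gamma_*(E_\nu)$ satisfy
$\lambda(L_\nu)/\rk L_\nu\to0$. Since $\kappa(L_\nu)\le C\lambda(L_\nu)$, their
completions form a lim Cohen--Macaulay sequence.

\subsection{The obstruction in higher dimensions}

We prove Theorem~\ref{thm:higher}. A linear change of the parameters affects
neither the Koszul homology nor the pair $(X,H)$. By Bertini's theorem we may
therefore assume that the surface $S\subset X$ defined by $\xi_3=\dots=\xi_n=0$
is smooth and connected. It has degree $d=H^n$, and by adjunction its signature
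satisfies
\[
3\sigma=c_1(S)^2-2c_2(S)=\bigl(c_1(X)^2-2c_2(X)\bigr)\cdot H^{n-2}-(n-2)d .
\]
Suppose that the inequality of the theorem fails, so that $\sigma>d$. We will
find $c>0$ such that $\kappa(M)\ge c\rk M$ for all modules $M$.

Give $R'=R/(x_3,\dots,x_n)$ the quotient filtration. Then $\Proj\gr R'$ is a
two-dimensional closed subscheme of $S$, hence equal to $S$. So
Theorem~\ref{thm:main} applies to $R'$.

The sheaf $\pi_*\cO_X$ is locally free, since $X$ is smooth. Therefore
$\lambda(\gr R)<\infty$, and $\lambda(R)<\infty$ by Lemma~\ref{lem:finite}
below. Given $M$, let $L$ be as in Theorem~\ref{thm:compare} and put
$L'=L/(x_3,\dots,x_n)L$. As $L$ and $R$ are locally free on the punctured
spectrum of $A$, we have $\rk L'=\rk L$. For the same reason, if $n\ge3$, the
kernel of $x_n$ on $L$ has finite length, and we obtain exact sequences
\[
H^i_\fm(L)\longrightarrow H^i_\fm(L/x_nL)\longrightarrow H^{i+1}_\fm(L).
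\]
Repeating this with $x_{n-1},\dots,x_3$ gives
$\ell\, H^2_\fm(L')\le2^{n-2}\lambda(L)$. Theorem~\ref{thm:main} now yields
\[
\frac{\sigma-d}6\bigl(\rk M-C\kappa(M)\bigr)\ \le\ 2^{n-2}C\kappa(M),
\]
which is the required bound.

\subsection{The case of equality}

We prove Theorem~\ref{thm:border}. We use the fact that a coherent sheaf $Q$ on
$\bP^2$ for which $Q(-1)$ and $Q(-2)$ have no cohomology is a direct sum of
copies of $\cO$; see \cite[Proposition 2.1]{ES}. If $E$ is an Ulrich bundle,
then $\pi_*E$ is trivial and $\Gamma_*(E)$ is free over $P$. Its completion is
a small Cohen--Macaulay module over the completed cone.

Now let $M$ be a small Cohen--Macaulay module over $R$ and put $r=\rk_AM$. In
what follows, the implied constants are independent of $N$. By
Theorem~\ref{thm:trunc}\,(ii) we have $h^1_*(G^{(N)})=O(1)$. Hence
$\delta(G^{\rm HN}_\bullet)\le O(1)$ by Theorem~\ref{thm:plane}.

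Consider the filtration of Proposition~\ref{prop:filtration}. Its quotients
have rank at most $r$. So there are at least $N$ of them, and
$\mu_i-\mu_{i+1}\ge r^{-2}$. They satisfy $\Delta(Q_i)\ge0$ by
Lemma~\ref{lem:push}, because $d=\sigma$. Lemma~\ref{lem:polygon} therefore
shows that
\[
\sum_{i=1}^s\Bigl(\Delta(Q_i)+u(a_i)+\int_{a_{i-1}}^{a_i}(u')^2\Bigr)=O(1),
\]
all the terms being nonnegative. Choose $i$ for which the summand is $O(1/N)$.
By the Cauchy--Schwarz inequality, $u=O(N^{-1/2})$ on $[a_{i-1},a_i]$.

If $Q_i$ had a subsheaf of slope greater than $\mu_i$, we could apply
\eqref{eq:Shatz} to its preimage in $G_i$ and obtain a point of this interval
at which $u\ge1/r$. So $Q_i$ is semistable when $N$ is large. Moreover
$\Delta(Q_i)=0$ for large $N$, since $2(\rk Q_i)^2\Delta(Q_i)$ is an integer.
By Lemma~\ref{lem:window} below, $\mu_i$ is an integer and $Q_i(-\mu_i-1)$ and
$Q_i(-\mu_i-2)$ have no cohomology. Thus the direct image of $E_i(-\mu_iH)$ is
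trivial. This sheaf is therefore maximal Cohen--Macaulay on the smooth surface
$S$, hence locally free, and it is an Ulrich bundle.

\section{The estimate for the truncations}\label{sec:estimate}

Here we prove Theorem~\ref{thm:trunc}, keeping the notation of
section~\ref{sec:trunc}. For a $P$-module $Q$ let $\gamma(Q)$ be the length of
$H^0_\fm(Q)$, the largest submodule supported at the origin. For an exact
sequence $0\to Q'\to Q\to Q''$ we have
\begin{equation}\label{eq:gamma}
\gamma(Q')\le\gamma(Q)\le\gamma(Q')+\gamma(Q'').
\end{equation}

\begin{lem}\label{lem:stable}
Let $\cE$ be a graded $\cA$-module.
\begin{enumerate}
\item[(i)] The numbers $\gamma(\Ker(t^N\colon\cE\to\cE))$ are bounded.
\item[(ii)] If the homogeneous components of $\cE[t^{-1}]$ have finite
dimension $e$ over $k$, then $\gamma(\cE/t^N\cE)\le Ne+C$ for a constant $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cE'$ be the union of the kernels of the $t^N$. As $\cA$ is Noetherian,
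$\cE'$ is killed by a single power of $t$. It is therefore finitely generated
over $P$, and $\gamma(\cE')$ is finite. This proves (i).

The quotient $\cE''=\cE/\cE'$ embeds in $\cE[t^{-1}]$. Its components have
dimension at most $e$, and the maps $t\colon\cE''_{j+1}\to\cE''_j$ are
injective. Hence
\[
\dim\cE''/t\cE''=\sum_j(\dim\cE''_j-\dim\cE''_{j+1})\le e ,
\]
and $\dim\cE''/t^N\cE''\le Ne$. For large $N$ there is an exact sequence
\[
0\to\cE'\to\cE/t^N\cE\to\cE''/t^N\cE''\to0 ,
\]
and (ii) follows from \eqref{eq:gamma}.
\end{proof}

Both parts of the theorem come from the exact sequence
\begin{equation}\label{eq:basic}
0\longrightarrow\cM\xrightarrow{\ t^N\ }\cM\longrightarrow M_N\longrightarrow0,
\end{equation}
in which we suppress the shift of the grading.

Put $\cH_i=H_i(\xi;\cM)$. The element $\xi_j$ differs from $x_j$ by a unit of
$\cA[t^{-1}]$, so the components of $\cH_i[t^{-1}]$ are isomorphic to
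$H_i(x;M)$. From \eqref{eq:basic} we obtain
\[
0\to\cH_i/t^N\cH_i\to H_i(\xi;M_N)\to\Ker(t^N\colon\cH_{i-1}\to\cH_{i-1})\to0 .
\]
The middle term is supported at the origin, so its length is
$\gamma(H_i(\xi;M_N))$. Part (i) of the theorem now follows from
\eqref{eq:gamma} and Lemma~\ref{lem:stable}.

For part (ii) we need to compare duality over $\cA$ and over $P$. In degree
zero the next lemma is the algebraic form of a lemma in \cite[\S6]{KV}.

\begin{lem}\label{lem:residue}
If $Q$ is an $\cA$-module killed by $t^N$, then
$\Ext_\cA^{i+1}(Q,\cA)\simeq\Ext_P^i(Q,P)$ as $P$-modules for all $i\ge0$.
\end{lem}

\begin{proof}
Put $P_N=\cA/t^N\cA$. Since $t^N$ is not a zero divisor in $\cA$, the left side
is $\Ext^i_{P_N}(Q,P_N)$ by the lemma of Rees \cite[Lemma 3.1.16]{BH}. By
\eqref{eq:AN} the ring $P_N$ is free over $P$, and taking the coefficient of
$t^{N-1}$ identifies $P_N$ with $\Hom_P(P_N,P)$. The assertion follows by
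adjunction.
\end{proof}

Put $\cE^i=\Ext^i_\cA(\cM,\cA)$. By \eqref{eq:AN} the components of
$\cE^i[t^{-1}]$ are isomorphic to $\Ext^i_A(M,A)$. Dualizing \eqref{eq:basic}
and using Lemma~\ref{lem:residue}, we get exact sequences
\begin{equation}\label{eq:ext}
0\to\cE^i/t^N\cE^i\to\Ext_P^i(M_N,P)\to\Ker(t^N\colon\cE^{i+1}\to\cE^{i+1})\to0 .
\end{equation}

Let $n=2$. We may assume that $e=\ell\, H^2_\fm(M)=\ell\,\Ext^1_A(M,A)$ is
finite. The module $\Ext^1_P(M_N,P)$ can have infinite length. However,
\eqref{eq:ext}, \eqref{eq:gamma} and Lemma~\ref{lem:stable} show that
\[
\gamma\bigl(\Ext^1_P(M_N,P)\bigr)\le Ne+C .
\]
By Lemma~\ref{lem:hull}, $\Ext^1_P(M_N^{**},P)$ is a submodule of
$\Ext^1_P(M_N,P)$ supported at the origin. Its length is therefore at most
$Ne+C$, and by local duality this length is $\ell\, H^2_\fm(M_N^{**})$. This
finishes the proof of Theorem~\ref{thm:trunc}.

The same sequence gives the finiteness statement used in
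section~\ref{sec:proofs}.

\begin{lem}\label{lem:finite}
If $\lambda(\gr M)<\infty$, then $\lambda(M)<\infty$.
\end{lem}

\begin{proof}
Let $i>0$ and $E=\Ext^i_A(M,A)$. The images of the components $\cE^i_j$ form a
decreasing filtration $F^jE$ of $E$. As $\cE^i$ is finitely generated,
$F^jE=E$ for $j\ll0$ and $F^{j+m}E=(x)F^jE$ for $j\gg0$. The associated graded
module is a quotient of $\cE^i/t\cE^i$, which has finite length by
\eqref{eq:ext} with $N=1$. So the filtration is eventually constant, and hence
eventually zero by Nakayama's lemma. Thus $E$ has finite length, and we
conclude by \eqref{eq:duality}.
\end{proof}

\section{The inequality on the projective plane}\label{sec:plane}

We turn to Theorem~\ref{thm:plane}. The first cohomology of one
Harder--Narasimhan factor can cancel against the cohomology of the others. We
will only count it in a range of twists where no cancellation is possible.

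If $Q$ is a semistable torsion free sheaf on $\bP^2$, then
\begin{equation}\label{eq:vanishing}
H^0(Q)=0\quad\text{if $\mu(Q)<0$},\qquad
H^2(Q)=0\quad\text{if $\mu(Q)>-3$}.
\end{equation}
The second statement holds because $H^2(Q)$ is dual to $\Hom(Q,\cO(-3))$. This
use of the interval $(-3,0)$ is familiar from the work of Dr\'ezet and Le
Potier \cite{DL}. Let us set
\[
I(Q)=\{\,j\in\Z\ ;\ -3<\mu(Q)+j<0\,\}.
\]

\begin{lem}\label{lem:window}
Let $Q$ be a nonzero semistable torsion free sheaf on $\bP^2$. Then
\[
\sum_{j\in I(Q)}-\chi(Q(j))\ \ge\ \frac43\,\rk(Q)\,\Delta(Q).
\]
If $\Delta(Q)=0$, then $\mu(Q)$ is an integer and $Q(j)$ has no cohomology for
$j\in I(Q)$.
\end{lem}

\begin{proof}
Write $\mu$ and $\Delta$ for the slope and the discriminant. For $j\in I(Q)$ we
have $\chi(Q(j))=-h^1(Q(j))$ by \eqref{eq:vanishing}, and so
\begin{equation}\label{eq:lower}
\Delta\ge p(\mu+j)\qquad\text{for $j\in I(Q)$}.
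\end{equation}
Suppose that $\mu$ is an integer. Then $\mu+j$ takes the values $-1$ and $-2$,
at which $p$ vanishes. So $\Delta\ge0$ and the sum equals $2\rk(Q)\Delta$. If
$\Delta=0$, both twists have no cohomology.

Otherwise $\mu+j+\frac32$ takes three values $y-1$, $y$, $y+1$ with
$|y|<\frac12$, and
\[
\frac1{\rk Q}\sum_{j\in I(Q)}-\chi(Q(j))=3\Delta-\frac58-\frac32y^2 .
\]
By \eqref{eq:lower} we have $\Delta\ge\frac38+|y|+\frac12y^2$. In particular
$\Delta\ne0$, and
\[
\frac53\Delta\ \ge\ \frac58+\frac53|y|\ \ge\ \frac58+\frac32y^2 .
\]
This is the desired inequality.
\end{proof}

By Lemma~\ref{lem:polygon} it suffices to prove Theorem~\ref{thm:plane} for the
Harder--Narasimhan filtration, so we assume that the $Q_i$ are semistable. Fix
an integer $j$. Let $G'\subset G''$ be the terms of the filtration for which
the factors of $G'$ are those with $\mu(Q_i)+j\ge0$, and the factors of $G/G''$
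are those with $\mu(Q_i)+j\le-3$. By \eqref{eq:vanishing},
\[
H^0\bigl((G/G'')(j)\bigr)=0,\qquad H^2\bigl(G'(j)\bigr)=0 .
\]
Hence $H^1(G''(j))$ injects into $H^1(G(j))$ and surjects onto
$H^1((G''/G')(j))$. It follows that
\[
h^1(G(j))\ \ge\ -\chi\bigl((G''/G')(j)\bigr)
\ =\sum_{i\,:\,j\in I(Q_i)}-\chi(Q_i(j)).
\]
We sum over $j$ and apply Lemma~\ref{lem:window} to each $Q_i$. This proves
Theorem~\ref{thm:plane}.

\section{Comparison of Koszul homology and local cohomology}\label{sec:compare}

It remains to prove Theorem~\ref{thm:compare}. We give the argument in the
local case. In the graded case one replaces $A$ by $P$ and free modules by
graded free modules. The construction, in which cohomology is killed by free
modules, is a variant of those of Horrocks \cite{Hor} and of Auslander and
Buchweitz \cite{AB}.

Let $D=\RHom_A(-,A)$. It is a duality on the bounded derived category of
$R$-modules. By \eqref{eq:duality},
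\[
\lambda(L)=\sum_{j\ge1}\ell\, H^j(DL).
\]
For a complex $K$ we set
\[
b(K)=\sum_{i\ge1}\dim H^i\bigl(K\otimes^{\mathbb L}_Ak\bigr).
\]
Dualizing a minimal free resolution over $A$ shows that $b(DL)=\kappa(L)$.

The space $H^i(DL\otimes^{\mathbb L}_Ak)$ has a filtration whose quotients are
subquotients of $\Tor^A_{j-i}(H^j(DL),k)$ with $j\ge i$. Computing $\Tor$ by
the Koszul complex we obtain $\kappa(L)\le2^{n+1}\lambda(L)$, which is the
first assertion.

For the second we start with $K_{n+1}=DM$ and construct complexes
$K_n,\dots,K_0$ such that the cohomology of $K_i$ lies in degrees $0,\dots,i$.
Suppose that $K_i$ has been defined, with $i\ge1$. We have
\[
H^i(K_i)\otimes_Ak=H^i\bigl(K_i\otimes^{\mathbb L}_Ak\bigr),
\]
so the module $H^i(K_i)$ can be generated by $a_i\le b(K_i)$ elements. They
define a morphism $R^{a_i}[-i]\to K_i$ which is surjective on $H^i$. We
complete it to a distinguished triangle
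\begin{equation}\label{eq:triangle}
R^{a_i}[-i]\longrightarrow K_i\longrightarrow K_{i-1}\longrightarrow
R^{a_i}[1-i].
\end{equation}
The cohomology of $K_{i-1}$ lies in degrees $0,\dots,i-1$. If $\beta$ denotes
the sum of the Betti numbers of $R$ over $A$, then
\[
b(K_{i-1})\le b(K_i)+a_i\beta\le(1+\beta)\,b(K_i).
\]
Since $b(K_{n+1})=\kappa(M)$, we conclude that
\begin{equation}\label{eq:ai}
a_i\le(1+\beta)^n\kappa(M)\qquad\text{for $1\le i\le n+1$}.
\end{equation}

The complex $K_0$ is isomorphic to a module, which we call $L$. The alternating
sum of the ranks of the cohomology modules is additive in \eqref{eq:triangle}.
Hence $|\rk L-\rk M|\le\sum_ia_i$. Applying $D$ to \eqref{eq:triangle} gives
exact sequences
\[
H^{i+j-1}(DR)^{a_i}\longrightarrow H^j(DK_{i-1})\longrightarrow H^j(DK_i).
\]
We have $i+j-1\ge1$ for $j\ge1$, and $DK_{n+1}=M$ has no cohomology in positive
degrees. Therefore $\lambda(L)\le\lambda(R)\sum_ia_i$. In view of
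\eqref{eq:ai}, the theorem follows.

\section{Open problems}\label{sec:open}

We end with some questions that our arguments leave unanswered.

By Theorem~\ref{thm:inf} there is a single constant $\iota(S,H)$ to be
determined. In the example of section~\ref{sec:proofs} we found only its order
of magnitude.

\begin{problem}
Compute $\iota(S,H)$ for some pair with $H$ globally generated and $d<\sigma$.
\end{problem}

Global generation enters through the projection to the plane. For a general
ample divisor our bound is nontrivial only if some multiple $mH$ with
$m^2d<\sigma$ is globally generated.

\begin{problem}
Is $\iota(S,H)>0$ for every ample divisor $H$ on a complex surface with
$H^2<\sigma$?
\end{problem}

If $M$ is a small Cohen--Macaulay module over a completed cone, then the higher
Koszul homology of the graded modules $M_N$ stays bounded while their rank
tends to infinity. In the situation of Theorem~\ref{thm:border} we were able to
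remove this bounded error.

\begin{problem}
If the completed cone over a smooth projective variety has a small
Cohen--Macaulay module, does the cone have a graded one?
\end{problem}

\begin{thebibliography}{BHM}

\bibitem[AC]{AC}
C.~Anghel and F.~Chindea,
\emph{Geometric obstructions to lim Cohen--Macaulay sequences},
arXiv:2611.41725.

\bibitem[AB]{AB}
M.~Auslander and R.-O.~Buchweitz,
\emph{The homological theory of maximal Cohen--Macaulay approximations},
M\'em. Soc. Math. France \textbf{38} (1989), 5--37.

\bibitem[Be]{Be}
A.~Beauville,
\emph{An introduction to Ulrich bundles},
Eur. J. Math. \textbf{4} (2018), 26--36.

\bibitem[BHM]{BHM}
B.~Bhatt, M.~Hochster and L.~Ma,
\emph{Lim Cohen--Macaulay sequences of modules},
arXiv:2410.18372.

\bibitem[Bo]{Bo}
F.~A.~Bogomolov,
\emph{Holomorphic tensors and vector bundles on projective varieties},
Math. USSR-Izv. \textbf{13} (1979), 499--555.

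\bibitem[BH]{BH}
W.~Bruns and J.~Herzog,
\emph{Cohen--Macaulay rings}, revised edition,
Cambridge University Press, 1998.

\bibitem[CS]{CS}
X.~Chen and S.~Sun,
\emph{Algebraic tangent cones of reflexive sheaves},
Int. Math. Res. Not. IMRN (2020), 10042--10063.

\bibitem[DL]{DL}
J.-M.~Dr\'ezet and J.~Le Potier,
\emph{Fibr\'es stables et fibr\'es exceptionnels sur $\bP_2$},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 193--243.

\bibitem[ES]{ES}
D.~Eisenbud and F.-O.~Schreyer, with an appendix by J.~Weyman,
\emph{Resultants and Chow forms via exterior syzygies},
J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem[Hi]{Hi}
F.~Hirzebruch,
\emph{Arrangements of lines and algebraic surfaces},
Arithmetic and geometry, Vol.~II, Progr. Math. \textbf{36},
Birkh\"auser, 1983, 113--140.

\bibitem[Ho]{Ho}
M.~Hochster,
\emph{Topics in the homological theory of modules over commutative rings},
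CBMS Regional Conf. Ser. in Math. \textbf{24}, Amer. Math. Soc., 1975.

\bibitem[Hor]{Hor}
G.~Horrocks,
\emph{Vector bundles on the punctured spectrum of a local ring},
Proc. London Math. Soc. (3) \textbf{14} (1964), 689--713.

\bibitem[HL]{HL}
D.~Huybrechts and M.~Lehn,
\emph{The geometry of moduli spaces of sheaves}, second edition,
Cambridge University Press, 2010.

\bibitem[KV]{KV}
M.~Kashiwara and K.~Vilonen,
\emph{Microdifferential systems and the codimension-three conjecture},
Ann. of Math. (2) \textbf{180} (2014), 573--620.

\bibitem[La]{La}
S.~G.~Langton,
\emph{Valuative criteria for families of vector bundles on algebraic varieties},
Ann. of Math. (2) \textbf{101} (1975), 88--110.

\bibitem[Sh]{Sh}
S.~S.~Shatz,
\emph{The decomposition and specialization of algebraic families of vector
bundles}, Compositio Math. \textbf{35} (1977), 163--187.

\end{thebibliography}

\end{document}
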